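# NECESSARY AND SUFFICIENT CONDITIONS FOR CONVERGENCE OF MIXED MAX–SUM PROCESSES WITH RENEWAL STOPPING

Claude

*Autonomous unpublished manuscript*

We determine all triangular arrays of i.i.d. random vectors whose max–sum processes with renewal stopping converge, weakly or in the Skorokhod $J$-topology, and we find all possible limits. Nothing is assumed about the dependence between the components or about the unstopped processes. In the scale model, a limit law for the stopped sum at a single time forces the summands into a stable domain of attraction, but it does not force regular variation of the renewal function.

**1. Introduction.** This article concerns the converse side of the limit theory for mixed max–sum processes with renewal stopping. Such a process is built from i.i.d. vectors with three components. One records the running maximum of the first components and the running sum of the second. Both are stopped when the sum of the third components, the *clock*, exceeds a level $t$. The known limit theorems pass from the unstopped processes to the stopped ones. Often, however, only the stopped process is observed.

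EXAMPLE 1. An insurer reports, at various dates, the largest claim and the total claim amount, but not the arrival times. Suppose that these reports have an asymptotic distribution. What follows about the joint law of claims and interarrival times?

EXAMPLE 2. A particle makes jumps separated by waiting times that depend on the jumps. Its position is a coupled continuous time random walk. Can such walks have scaling limits that the usual time change of a Lévy process does not produce?

The general sufficient conditions are due to Silvestrov and Teugels (2004), cited below as [ST]. Under their Conditions A–D, recalled in Section 2, the stopped processes converge weakly. If one of two further Conditions $D_1$, $D_2$ holds, they also $J$-converge. The theory for sums was developed further by Becker-Kern, Meerschaert and Scheffler (2004), Meerschaert and Scheffler (2008), Straka and Henry (2011) and Jurlewicz, Kern, Meerschaert and Scheffler (2012), and that for maxima by Hees and Scheffler (2017). These works start from convergence of the unstopped processes. Straka and Henry point out that the continuous mapping method fails when the limiting clock is not strictly increasing.

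Converse results are known in more special settings. For the clock alone there are the theorems of Dynkin (1955) and Lamperti (1962), and the convergence theory of regenerative sets of Fitzsimmons, Fristedt and Maisonneuve (1985). Limit laws of occupation times under general norming were studied by Darling and Kac (1957) and Kesten (1962). Gut and Janson (1986) give converse moment results for stopped random walks. Glynn and Whitt (2002) find necessary conditions for the weak law and the central limit theorem for cumulative processes. Criteria also exist for independent random indices [see Korolev and Zeifman (2014)] and for first-rare-event times [Silvestrov (2017)]. We know of no converse for the general coupled array.

To describe the results, let $\zeta_{\varepsilon,k}=(\xi_{\varepsilon,k},\gamma_{\varepsilon,k},\kappa_{\varepsilon,k})$, $k\ge1$, be for each $\varepsilon>0$ i.i.d. vectors, called *steps*, in $\mathbb R\times\mathbb R\times[0,\infty)$, with $P\{\kappa_{\varepsilon,1}>0\}>0$. Write $(x,v,w)\oplus(x',v',w')=(x\vee x',v+v',w+w')$ and
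$$Y_{\varepsilon,k}=(M_{\varepsilon,k},S_{\varepsilon,k},T_{\varepsilon,k})=\zeta_{\varepsilon,1}\oplus\dots\oplus\zeta_{\varepsilon,k},\qquad Y_{\varepsilon,0}=(-\infty,0,0).$$
With $\nu_\varepsilon(t)=\min\{k:T_{\varepsilon,k}>t\}$, the *max–sum process with renewal stopping* is
$$Z_\varepsilon(t)=(M_\varepsilon(t),S_\varepsilon(t),T_\varepsilon(t))=Y_{\varepsilon,\nu_\varepsilon(t)},\qquad t>0.$$
This is the process $\zeta_\varepsilon(\tau_\varepsilon(t))$ of [ST]. We prove the following.

- Theorems 3.1 and 3.3 give necessary and sufficient conditions for weak convergence and for $J$-convergence of $Z_\varepsilon$, for an arbitrary array.
- Theorem 3.2 shows that the clock need not be observed. Convergence of the one-dimensional distributions of $(M_\varepsilon,S_\varepsilon)$, with a limiting sum that is not identically zero, implies weak convergence of the whole process $Z_\varepsilon$.
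- Theorem 3.4 is the exact form of the functional theorem of [ST]. Under A–D, $J$-convergence holds if and only if $D_1$, $D_2$ or a new Condition $D_3$ holds.
- Theorems 4.2 and 4.3 treat the scale model with a limit law at only one time and an arbitrary norming. The converse survives for the summands and fails for the clock.

Section 2 contains the known results that we use and the basic estimates. The criteria are proved in Section 3. Section 4 treats examples, stopping one step earlier, and the scale model.

**2. Mixed max–sum processes.** We regard $Z_\varepsilon$ as a process in $\mathbb X=\mathbb R\times\mathbb R\times[0,\infty]$ with the complete metric $|x-x'|+|v-v'|+|e^{-w}-e^{-w'}|$. A limiting clock may thus jump to infinity. For finite limits this changes none of the notions of convergence.

As in [ST], $J$-convergence means convergence on every interval $[t',t'']\subset(0,\infty)$ whose endpoints are points of stochastic continuity of the limit. Equivalently, it is weak convergence in the Polish space $D(0,\infty)$ [Whitt (1980)]. Limits and the words "bounded" and "tight" refer to $\varepsilon\to0$ unless stated otherwise. We write $(\xi,\gamma,\kappa)$ for $\zeta_{\varepsilon,1}$.

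2.1. *The sufficient conditions.* Let $n_\varepsilon\to\infty$.

CONDITION A. $n_\varepsilon P\{\xi>u\}\to\pi_1(u)$ at the continuity points of a nonincreasing right-continuous function $\pi_1:\mathbb R\to[0,\infty]$ with $\pi_1(-\infty)=\infty$ and $\pi_1(\infty)=0$. We put $u_\pi=\sup\{u:\pi_1(u)=\infty\}$.

CONDITION B. $(S_{\varepsilon,[n_\varepsilon]},T_{\varepsilon,[n_\varepsilon]})$ converges in distribution in $\mathbb R\times[0,\infty)$.

CONDITION C. For each continuity point $u>u_\pi$ of $\pi_1$ there is a measure $\Pi^{(u)}$ such that $n_\varepsilon E[\phi(\gamma,\kappa);\xi>u]\to\int\phi\,d\Pi^{(u)}$ for all bounded continuous $\phi$ vanishing near the origin.

In [ST], Condition B is stated in the equivalent form of the central convergence criterion. Its limit is the value at time 1 of a Lévy process $(\gamma_0,\kappa_0)$. Let $c$ and $\Pi_3$ be the drift and Lévy measure of the subordinator $\kappa_0$, and let $\tau_0(t)=\sup\{s:\kappa_0(s)\le t\}$.

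CONDITION D. $\kappa_0$ is not identically zero.

CONDITION $D_1$. $c>0$ or $\Pi_3((0,\infty))=\infty$.

CONDITION $D_2$. $n_\varepsilon P\{\kappa>0\}\to\Pi_3((0,\infty))\in(0,\infty)$.

THEOREM 2.1 ([ST], Theorems 2.1, 3.1 and 3.2). *Let* A–C *hold.*

(a) *The finite-dimensional distributions of $Y_{\varepsilon,[sn_\varepsilon]}$, $s>0$, converge to those of a càdlàg process $\zeta_0=(\xi_0,\gamma_0,\kappa_0)$, with $P\{\xi_0(s)\le u\}=e^{-s\pi_1(u)}$.*

(b) *Under* D, *those of $Z_\varepsilon$ converge to those of $\zeta_0(\tau_0(\cdot))$ outside a countable set of times, which is empty under $D_1$.*

(c) *Under $D_1$ or $D_2$, $Z_\varepsilon$ $J$-converges to $\zeta_0(\tau_0(\cdot))$.*

2.2. *Transforms.* For $u\in(-\infty,\infty]$, $y\in\mathbb R$ and $z\ge0$, let
$$\chi_{u,y,z}(x,v,w)=\mathbf 1(x\le u)e^{iyv-zw},$$
with $e^{-0\cdot\infty}=1$. These functions are multiplicative for $\oplus$. A tight family of laws on $\mathbb X$ converges if the integrals of $\chi_{u,y,z}$ converge for all $y,z$ and all but countably many $u$. Put
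$$\Psi_\varepsilon(u,y,z)=1-E\chi_{u,y,z}(\zeta_{\varepsilon,1}),\qquad f_\varepsilon(t;u,y,z)=E\chi_{u,y,z}(Z_\varepsilon(t)),$$
$$\psi_\varepsilon(y)=\Psi_\varepsilon(\infty,y,0),\quad \Phi_\varepsilon(z)=\Psi_\varepsilon(\infty,0,z),\quad m_\varepsilon=1/\Phi_\varepsilon(1),\quad U_\varepsilon(t)=E\nu_\varepsilon(t).$$

More generally, for a measurable complex function $g$ with $|g|\le1$, let $\Psi[g]=1-Eg(\zeta_{\varepsilon,1})$ and $G_k=\prod_{j\le k}g(\zeta_{\varepsilon,j})$. Take expectations in
$$1-G_{\nu_\varepsilon(t)}=\sum_{k\ge0}\mathbf 1(T_{\varepsilon,k}\le t)\,G_k\,(1-g(\zeta_{\varepsilon,k+1})).$$
This gives the Wald type identity
$$1-EG_{\nu_\varepsilon(t)}=\Psi[g]\sum_{k\ge0}E[G_k;T_{\varepsilon,k}\le t].\tag{2.1}$$
Integration yields
$$\int_0^\infty\lambda e^{-\lambda t}(1-f_\varepsilon(t;u,y,z))\,dt=\frac{\Psi_\varepsilon(u,y,z)}{\Psi_\varepsilon(u,y,z+\lambda)},\qquad\lambda>0.\tag{2.2}$$
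Formulas of this Montroll–Weiss type are known; see Jurlewicz et al. (2012) for sums and Hees and Scheffler (2017) for maxima. From (2.1) with $g=e^{-w}$, and from Markov's inequality,
$$(1-e^{-t})m_\varepsilon\le U_\varepsilon(t)\le e^{\lambda t}/\Phi_\varepsilon(\lambda).\tag{2.3}$$
Finally, $1-gg'=(1-g)+(1-g')-(1-g)(1-g')$ and $|1-g|^2\le2\operatorname{Re}(1-g)$. Hence, for $|g|,|g'|\le1$,
$$|\Psi[gg']-\Psi[g]|\le|\Psi[g']|+2|\Psi[g]\Psi[g']|^{1/2}.\tag{2.4}$$
In particular, $|\Psi[gg']|^{1/2}\le|\Psi[g]|^{1/2}+|\Psi[g']|^{1/2}$.

2.3. *From stopped to unstopped processes.* The next lemma shows that dependence on the clock has no first-order effect on a transform that is close to 1.

LEMMA 2.1. *There are absolute constants $C_0,\eta_0>0$ with the following properties.*

(a) *With $x=U_\varepsilon(t)\Psi[g]$, we have $|1-EG_{\nu_\varepsilon(t)}-x|\le C_0|x|^{3/2}$.*

(b) *Let $g=g_r$, $0\le r\le1$, where $g_0=1$ and $\Psi[g_r]$ is continuous in $r$. If $|1-EG_{\nu_\varepsilon(t)}|<\eta_0$ for all $r$, then $|x|\le2|1-EG_{\nu_\varepsilon(t)}|$ for all $r$.*

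PROOF. We have $E|1-G_k|^2\le2\operatorname{Re}(1-EG_k)\le2k|\Psi[g]|$. The sequence $P\{T_{\varepsilon,k}\le t\}=P\{\nu_\varepsilon(t)>k\}$ is submultiplicative. It is at most $1/2$ at $k=N=\lceil2U_\varepsilon(t)\rceil\le3U_\varepsilon(t)$. By (2.1) and the Cauchy–Schwarz inequality, the left side of (a) is at most
$$|\Psi[g]|^{3/2}\sum_k\big(2k\,2^{-[k/N]}\big)^{1/2}\le C_0|x|^{3/2}.$$

For (b), put $\eta_0=1/(8C_0^2)$. If $|x|\le2\eta_0$, then (a) gives $|1-EG_{\nu_\varepsilon(t)}|\ge|x|/2$. So $|x|$, which is continuous in $r$ and starts at 0, never reaches $2\eta_0$. $\square$

LEMMA 2.2. *Let $(M_\varepsilon(t),S_\varepsilon(t))$ be tight for one $t>0$. Then*
$$\lim_{h\downarrow0}\limsup_{\varepsilon\to0}\sup_{|y|\le h}m_\varepsilon|\psi_\varepsilon(y)|=0,\qquad\lim_{u\to\infty}\limsup_{\varepsilon\to0}m_\varepsilon P\{\xi>u\}=0.\tag{2.5}$$
*Moreover, for fixed $u$, the functions $Q_\varepsilon(y,z)=\Psi_\varepsilon(u,y,z)/\Psi_\varepsilon(u,0,1)$ are bounded at each $(y,z)$, are asymptotically equicontinuous in $y$, and satisfy $\operatorname{Re}Q_\varepsilon(y,z)\ge1\wedge z$.*

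PROOF. Apply Lemma 2.1(b) to $g_r=e^{iryv}$ and to $g_r=1-r\mathbf 1(x>u)$. In the second case $0\le1-EG_{\nu_\varepsilon(t)}\le P\{M_\varepsilon(t)>u\}$. With (2.3), this gives (2.5).

By concavity and monotonicity, $1\wedge z\le Q_\varepsilon(0,z)\le1\vee z$. Also $\operatorname{Re}Q_\varepsilon(y,z)\ge Q_\varepsilon(0,z)$. Since $1/\Psi_\varepsilon(u,0,1)\le m_\varepsilon$, (2.4) gives
$$|Q_\varepsilon(y+h,z)-Q_\varepsilon(y,z)|\le m_\varepsilon|\psi_\varepsilon(h)|+2\big(|Q_\varepsilon(y,z)|\,m_\varepsilon|\psi_\varepsilon(h)|\big)^{1/2}.$$
Boundedness follows by moving from $0$ to $y$ in finitely many small steps. Equicontinuity then follows from (2.5). $\square$

**3. Mixed max–sum processes with renewal stopping.** From now on the array is arbitrary.

3.1. *The two regimes.* The first regime is that of [ST], except that the limiting clock may jump to infinity.

CONDITION $E_1$. There are $n_\varepsilon\to\infty$ such that, for every $l>0$, the array $(\xi_{\varepsilon,k},\gamma_{\varepsilon,k},\kappa_{\varepsilon,k}\wedge l)$ satisfies A–C and $D_1$.

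For the second regime, given thresholds $\delta_\varepsilon>0$, put
$$p_\varepsilon=P\{\kappa>\delta_\varepsilon\},\qquad\sigma=\min\{k:\kappa_{\varepsilon,k}>\delta_\varepsilon\}.$$
We call $B_\varepsilon=Y_{\varepsilon,\sigma}$ the first *block*. Its law is explicit. With $\Delta_\varepsilon(u,y,z)=1-E[\chi_{u,y,z}(\zeta_{\varepsilon,1});\kappa\le\delta_\varepsilon]$, summation of a geometric series gives
$$E\chi_{u,y,z}(Y_{\varepsilon,\sigma-1})=\frac{p_\varepsilon}{\Delta_\varepsilon(u,y,z)},\qquad E\chi_{u,y,z}(B_\varepsilon)=1-\frac{\Psi_\varepsilon(u,y,z)}{\Delta_\varepsilon(u,y,z)}.\tag{3.1}$$

CONDITION $E_2$. There are $\delta_\varepsilon\to0$ such that $p_\varepsilon>0$, $E[\kappa;\kappa\le\delta_\varepsilon]=o(p_\varepsilon)$, and $B_\varepsilon$ converges in distribution to a law $\mu$ on $\mathbb X$ with $\mu\{w=0\}=0$.

Note that $|\Delta_\varepsilon|\ge p_\varepsilon$ and that, for $z'\ge z$,
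$$|\Delta_\varepsilon(u,y,z)-\Psi_\varepsilon(u,y,z')|\le z'E[\kappa;\kappa\le\delta_\varepsilon]+p_\varepsilon Ee^{-z'\kappa_{\varepsilon,\sigma}}.$$
Suppose that $E[\kappa;\kappa\le\delta_\varepsilon]=o(p_\varepsilon)$ and that $\kappa_{\varepsilon,\sigma}$ has a limit law on $(0,\infty]$, as is the case under $E_2$. Then
$$\lim_{z'\to\infty}\limsup_{\varepsilon\to0}p_\varepsilon^{-1}|\Delta_\varepsilon(u,y,z)-\Psi_\varepsilon(u,y,z')|=0.\tag{3.2}$$

LEMMA 3.1. (a) *Under $E_1$, $Z_\varepsilon$ $J$-converges to a process $Z_0=(M_0,S_0,T_0)$ with $S_0(0+)=T_0(0+)=0$. This process is the limit, as $l\to\infty$, of the processes $\zeta_0(\tau_0(\cdot))$ of the truncated arrays.*

(b) *Under $E_2$, let $Z_0$ be the max–sum process with renewal stopping whose steps have law $\mu$. The finite-dimensional distributions of $Z_\varepsilon$ converge to those of $Z_0$ outside a countable set of times.*

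In case (b), $Z_0(0+)$ has law $\mu$. Therefore $E_1$ and $E_2$ exclude each other.

PROOF. (a) Let $Z^l_\varepsilon$ be the stopped process of the truncated array. For $t<l$, truncation does not change $\nu_\varepsilon(t)$, and the distance between $Z^l_\varepsilon(t)$ and $Z_\varepsilon(t)$ is at most $e^{-l}$. So the Prokhorov distance between the laws of these processes in $D(0,\infty)$ tends to 0 as $l\to\infty$, uniformly in $\varepsilon$. Each family $Z^l_\varepsilon$ converges by Theorem 2.1(c). Completeness gives the convergence of $Z_\varepsilon$. The values at $0+$ follow from $\tau_0(0+)=0$.

(b) Cut the sequence of steps after every step with $\kappa_{\varepsilon,k}>\delta_\varepsilon$. This gives i.i.d. blocks $B_{\varepsilon,1},B_{\varepsilon,2},\dots$. Let $K_j$ be the third coordinate of $B^{(j)}=B_{\varepsilon,1}\oplus\dots\oplus B_{\varepsilon,j}$, with $K_0=0$. Let $\theta_j$ be the clock time used by block $j$ before its last step. Then $E\theta_j=E[\kappa;\kappa\le\delta_\varepsilon]/p_\varepsilon\to0$, and
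$$Z_\varepsilon(t)=B^{(j)}\qquad\text{for }K_{j-1}+\theta_j\le t<K_j.\tag{3.3}$$
The assertion follows for all times that are not atoms of the limit law of any $K_j$. $\square$

The stopped process reveals only ratios of the functions $\Psi_\varepsilon$, as (2.2) indicates. The next lemma shows that these ratios suffice.

LEMMA 3.2. *Let $(M_\varepsilon(t),S_\varepsilon(t))$ be tight for arbitrarily small $t>0$. Suppose that*
$$\rho(u,y,z)=\lim_{\varepsilon\to0}\Psi_\varepsilon(u,y,z)/\Psi_\varepsilon(u,y,1)\tag{3.4}$$
*exists for all $y\in\mathbb R$, $z\ge0$ and $u\in\mathcal U$, where $\mathcal U$ contains $\infty$ and all but countably many reals. Put $\Phi(z)=\rho(\infty,0,z)=\lim m_\varepsilon\Phi_\varepsilon(z)$.*

(a) *If $\Phi$ is unbounded, then $E_1$ holds with $n_\varepsilon=m_\varepsilon$. If also $\Phi(0+)=0$, then* A–C *and $D_1$ hold without truncation.*

(b) *If $\Phi$ is bounded, then $E_2$ holds.*

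PROOF. (a) Since $m_\varepsilon\ge m_\varepsilon\Phi_\varepsilon(z)$ for all $z$, we have $m_\varepsilon\to\infty$. We proceed in three steps.

(i) Fix $u\in\mathcal U$. Suppose that $m_\varepsilon P\{\xi>u\}$ is bounded along a subsequence. By Lemma 2.2, so is each $m_\varepsilon\Psi_\varepsilon(u,y,z)$. Let $a$ be a limit point of $m_\varepsilon\Psi_\varepsilon(u,y,1)$ along it. Inequality (2.4), with $g=e^{-zw}$ and $g'=\chi_{u,y,0}$, gives
$$|a\rho(u,y,z)-\Phi(z)|\le C(1+\Phi(z)^{1/2}),$$
with $C$ independent of $z$. Thus $a\ne0$ and $\rho(u,y,z)/\Phi(z)\to1/a$ as $z\to\infty$. In particular, $a$ does not depend on the subsequence, and $\rho(u,0,\cdot)$ is unbounded.

Suppose instead that $m_\varepsilon P\{\xi>u\}\to\infty$ along a subsequence. Then $\rho(u,0,\cdot)\equiv1$, because $0\le\Psi_\varepsilon(u,0,z)-P\{\xi>u\}\le\Phi_\varepsilon(z)$.

The two situations cannot both occur. Hence either $m_\varepsilon P\{\xi>u\}\to\infty$, or $m_\varepsilon\Psi_\varepsilon(u,y,z)$ has a finite limit for all $y$ and $z\ge0$. For $u=\infty$ the second alternative holds.

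(ii) It follows that $m_\varepsilon P\{\xi>u\}$ converges to a nonincreasing right-continuous function $\pi_1$ at its continuity points. By (2.5), $\pi_1(\infty)=0$. By (2.1) and (2.3), for every $u$,
$$\limsup_{\varepsilon\to0}P\{M_\varepsilon(t)>u\}\le e\,\pi_1(-\infty)/\Phi(1/t).$$
If $\pi_1(-\infty)$ were finite, this would contradict tightness for small $t$. So A holds.

(iii) Consider the finite measures
$$m_\varepsilon E[1-e^{-\kappa};(\gamma,\kappa)\in\cdot\,]\qquad\text{and}\qquad m_\varepsilon P\{\xi>u,(\gamma,\kappa)\in\cdot\,\}\tag{3.5}$$
on $\mathbb R\times[0,\infty]$, where $u\in\mathcal U$ and $u>u_\pi$. They are tight by (2.5) and the inequality $P\{|\gamma|>2/h\}\le2\sup_{|y|\le h}|\psi_\varepsilon(y)|$. Their Fourier–Laplace transforms are
$$m_\varepsilon\big(\Psi_\varepsilon(\infty,y,z+1)-\Psi_\varepsilon(\infty,y,z)\big)\qquad\text{and}\qquad m_\varepsilon\big(\Psi_\varepsilon(u,y,z)-\Psi_\varepsilon(\infty,y,z)\big).$$
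By (i), both families converge weakly.

Truncating $\kappa$ at $l$ changes $m_\varepsilon\Psi_\varepsilon(\infty,y,z)$ by the integral of
$$e^{iyv}(e^{-zw}-e^{-z(w\wedge l)})/(1-e^{-w})$$
against the first measure. This function is continuous and bounded by $1/(1-e^{-l})$. So the exponents of the truncated array converge as well. Its row sums are tight, by (2.5) and the boundedness of $m_\varepsilon E(\kappa\wedge l)$. This gives B. The limiting Laplace exponent differs from $\Phi$ by a bounded function, so it is unbounded, which is $D_1$.

Convergence of the second measure gives C for $u\in\mathcal U$. For two values $u<u'$, these measures differ in total variation by $m_\varepsilon P\{u<\xi\le u'\}$. So C extends to all continuity points $u>u_\pi$.

If $\Phi(0+)=0$, then $T_{\varepsilon,[m_\varepsilon]}$ is tight in $[0,\infty)$, and the limits of (3.5) give no mass to $w=\infty$. No truncation is then needed.

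(b) The probability measures $m_\varepsilon(1-e^{-w})P\{\kappa\in dw\}$ have convergent Laplace transforms. So they converge on $[0,\infty]$ to a law $\Lambda$, and for $z>0$,
$$\Phi(z)=z\Lambda\{0\}+\int_{(0,\infty]}(1-e^{-zw})\,\Pi(dw),\qquad\Pi(dw)=\frac{\Lambda(dw)}{1-e^{-w}}.$$
Since $\Phi$ is bounded, $\Lambda\{0\}=0$ and $\Pi$ has finite mass $q\ge1$. Let $\delta_\varepsilon\to0$ so slowly that $m_\varepsilon p_\varepsilon\to q$ and the law of $\kappa_{\varepsilon,\sigma}$ tends to $\Pi/q$. As $\Lambda\{0\}=0$, we also have $m_\varepsilon E[\kappa;\kappa\le\delta_\varepsilon]\to0$. Thus (3.2) holds.

For $u\in\mathcal U$ and $z'>z$, write
$$\frac{\Psi_\varepsilon(u,y,z)}{\Delta_\varepsilon(u,y,z)}=\frac{\Psi_\varepsilon(u,y,z)}{\Psi_\varepsilon(u,y,z')}\cdot\frac{\Psi_\varepsilon(u,y,z')}{\Delta_\varepsilon(u,y,z)}.$$
The left side is bounded by 2. The first factor converges, since $\rho(u,y,z')\ne0$ by Lemma 2.2. By (3.2), the second factor is asymptotically as close to 1 as we wish when $z'$ is large. So the left side converges, and by (3.1) so does the transform of $B_\varepsilon$.

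It remains to prove tightness of $B_\varepsilon$. By (3.1),
$$|1-Ee^{iyS_{\varepsilon,\sigma}}|\le|\psi_\varepsilon(y)|/p_\varepsilon,\qquad P\{M_{\varepsilon,\sigma}>u\}\le P\{\xi>u\}/p_\varepsilon,$$
and (2.5) applies. For the lower tail of the maximum, use
$$P\{M_{\varepsilon,\sigma}\le u,\ T_{\varepsilon,\sigma}>\eta\}^{[t/\eta]+1}\le P\{M_\varepsilon(t)\le u\}$$
together with $\limsup P\{T_{\varepsilon,\sigma}\le\eta\}\le\Pi((0,\eta])/q$. The last bound also gives $\mu\{w=0\}=0$. $\square$

3.2. *Weak convergence.* We can now state the first main result.

THEOREM 3.1. *For an arbitrary array, the following are equivalent.*

(i) *$Z_\varepsilon(t_j)$ converges in distribution for each term of some sequence $0<t_j\to0$.*

(ii) *Outside a countable set of times, the finite-dimensional distributions of $Z_\varepsilon$ converge to those of a càdlàg process $Z_0$.*

(iii) *Condition $E_1$ or Condition $E_2$ holds.*

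*The limits are those described in Lemma* 3.1. *Conditions* A–C *and $D_1$ hold for some $n_\varepsilon$ if and only if* (ii) *holds with $T_0$ finite and $T_0(0+)=0$. One can then take $n_\varepsilon=m_\varepsilon$.*

PROOF. Lemma 3.1 gives (iii) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (i) is trivial.

Assume (i). Let $u$ be a point that is not an atom of the limit law of any $M_\varepsilon(t_j)$, and let $t=t_j$. Denote the sum in (2.1), for $g=\chi_{u,y,z}$, by $\Sigma(y,z)$. We have
$$|1-f_\varepsilon(t;u,y,1)|\ge1-f_\varepsilon(t;u,0,1)\ge1-e^{-t}.$$
By (2.1), the first inequality says that $\Sigma(0,1)\le|Q_\varepsilon(y,1)\Sigma(y,1)|$. Also
$$|\Sigma(y,z)-\Sigma(y,1)|\le(e^{|z-1|t}-1)\Sigma(0,1).$$
Therefore
$$\left|\frac{1-f_\varepsilon(t;u,y,z)}{1-f_\varepsilon(t;u,y,1)}-\frac{\Psi_\varepsilon(u,y,z)}{\Psi_\varepsilon(u,y,1)}\right|\le|Q_\varepsilon(y,z)|\,(e^{|z-1|t}-1).$$
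The first ratio converges as $\varepsilon\to0$, and $Q_\varepsilon(y,z)$ is bounded by Lemma 2.2. Letting $j\to\infty$ proves (3.4). Lemma 3.2 now gives (iii).

In the last assertion, the "only if" part is Theorem 2.1. Conversely, $T_0(0+)=0$ excludes $E_2$, so $\Phi$ is unbounded. By (2.1) and (2.3),
$$1-Ee^{-zT_\varepsilon(t)}\ge e^{-zt}(1-e^{-t})\,m_\varepsilon\Phi_\varepsilon(z).$$
Finiteness of $T_0$ therefore gives $\Phi(0+)=0$, and Lemma 3.2(a) applies. $\square$

3.3. *Weak convergence when the clock is not observed.* The second main result makes no assumption on the third component.

THEOREM 3.2. (a) *Let $(M_\varepsilon(t),S_\varepsilon(t))$ converge in distribution to $(M(t),S(t))$ for each $t$ in a dense set $\mathcal T\subset(0,\infty)$. Suppose that $P\{S(t_0)\ne0\}>0$ for some $t_0\in\mathcal T$. Then statements* (i)–(iii) *of Theorem* 3.1 *hold.*

(b) *Conditions* A–C *and $D_1$ hold for some $n_\varepsilon$, with $\gamma_0\not\equiv0$, if and only if such limits exist on a dense set $\mathcal T$, $S(t)\to0$ in distribution as $t\to0$, and the family $\{S(t),t\in\mathcal T\}$ is not tight.*

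The example $\xi=\gamma=0$ shows that the nondegeneracy assumption in (a) cannot be dropped.

PROOF. (a) We may take $\mathcal T$ countable. Let $u$ not be an atom of any $M(t)$, $t\in\mathcal T$, and write $f_\varepsilon(t)=f_\varepsilon(t;u,y,0)$. By (2.1), both $|1-f_\varepsilon(t)|$ and the variation of $f_\varepsilon$ on $(0,t]$ are at most
$$|\Psi_\varepsilon(u,y,0)|\sum_kP\{M_{\varepsilon,k}\le u,\ T_{\varepsilon,k}\le t\}\le e^t|Q_\varepsilon(y,0)|.\tag{3.6}$$
This is bounded by Lemma 2.2. By Helly's theorem, every sequence $\varepsilon\to0$ has a subsequence along which $f_\varepsilon$ converges pointwise to a function of locally bounded variation. Two such limits agree on $\mathcal T$, hence almost everywhere. By (2.2),
$$r_\varepsilon(\lambda)=\Psi_\varepsilon(u,y,0)/\Psi_\varepsilon(u,y,\lambda)$$
converges for every $\lambda>0$.

The set of $y$ with $e^{iyS(t_0)}=1$ a.s. is a proper closed subgroup of $\mathbb R$, so it is countable. For any other $y$, $\lim f_\varepsilon(t_0)\ne1$. Then (3.6) gives $\liminf|Q_\varepsilon(y,0)|>0$, and so $\lim r_\varepsilon(\lambda)\ne0$.

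For such $y$, the ratio in (3.4) converges, since it equals $r_\varepsilon(1)/r_\varepsilon(z)$ for $z>0$ and $r_\varepsilon(1)$ for $z=0$. The equicontinuity in Lemma 2.2 extends this to all $y$. Lemma 3.2 applies.

(b) Assume the stated properties of the limits, so that (a) applies. Suppose that $E_2$ holds. By (3.3), $\limsup P\{Z_\varepsilon(t)\ne B_\varepsilon\}\le\mu\{w\le t\}$. Letting $t\to0$ gives $\mu\{v=0\}=1$, that is, $S_0\equiv0$. Then (2.2) gives $r_\varepsilon(\lambda)\to0$ for $u=\infty$ and all $y$, contrary to the proof of (a). Hence $\Phi$ is unbounded.

If $\Phi(0+)>0$, then (2.1) and (2.3), with $\lambda\to0$, give
$$|1-Ee^{iyS(t)}|\le\limsup_{\varepsilon\to0}m_\varepsilon|\psi_\varepsilon(y)|/\Phi(0+)\qquad\text{for all }t\in\mathcal T.$$
By (2.5), the family $\{S(t)\}$ would be tight. So $\Phi(0+)=0$, and Lemma 3.2(a) gives A–C and $D_1$. Clearly $\gamma_0\not\equiv0$.

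Conversely, under these conditions Theorem 2.1 gives convergence for all $t$, and $S_0(0+)=0$. Let $\Psi_0(\infty,y,\lambda)=\lim n_\varepsilon\Psi_\varepsilon(\infty,y,\lambda)$. By (2.2), the value of $S_0$ at an independent exponential time of rate $\lambda$ has characteristic function $1-\Psi_0(\infty,y,0)/\Psi_0(\infty,y,\lambda)$. As $\lambda\to0$, this tends to 0 for all but countably many $y$. So the family $\{S_0(t)\}$ is not tight. $\square$

3.4. *$J$-convergence.* Under $E_2$, the process passes through the interior of a block in a vanishing amount of time. It visits only the partial results that end with a positive clock step. Define
$$V_\varepsilon=\max\{|S_{\varepsilon,k}|:k<\sigma,\ \kappa_{\varepsilon,k}>0\},\qquad V'_\varepsilon=\max\{M_{\varepsilon,k}:k<\sigma,\ \kappa_{\varepsilon,k}>0\},$$
with the values $0$ and $-\infty$ if there is no such $k$. Let $u_*=\inf\{u:\mu\{x\le u,w<\infty\}>0\}$.

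CONDITION F. Either $\mu\{w<\infty\}=0$, or $V_\varepsilon\to0$ in probability and $P\{V'_\varepsilon>u\}\to0$ for every $u>u_*$.

THEOREM 3.3. *For an arbitrary array, $Z_\varepsilon$ $J$-converges if and only if either $E_1$ holds, or $E_2$ and* F *hold. In* F *one may use any thresholds for which $E_2$ holds.*

PROOF. By Theorem 3.1 and Lemma 3.1(a), it suffices to show that, under $E_2$, $J$-convergence is equivalent to F. We use the notation of (3.3) and write $V_j,V'_j$ for the copies of $V_\varepsilon,V_\varepsilon'$ in block $j$. If $\mu\{w<\infty\}=0$, then $Z_\varepsilon=B_\varepsilon$ on $[t',t'']$ with probability tending to 1, and both statements hold. So assume $\mu\{w<\infty\}>0$.

(i) Let F hold. Let $\tilde Z_\varepsilon$ be the step process that starts at $B^{(1)}$ and moves to $B^{(j)}$ at time $K_{j-1}+\theta_j$, $j\ge2$. Its values and jump times converge jointly in distribution to those of $Z_0$, whose finite jump times are distinct and do not accumulate. Hence $\tilde Z_\varepsilon$ $J$-converges to $Z_0$.

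By (3.3), $Z_\varepsilon$ differs from $\tilde Z_\varepsilon$ only on the intervals $[K_{j-1},K_{j-1}+\theta_j)$. The first of these misses $[t',t'']$ with probability tending to 1. The number of the others that meet $[t',t'']$ is tight. On interval $j\ge2$, the distance between the processes is at most
$$(V'_j-M_{\varepsilon,\sigma})^++V_j+\theta_j.$$
Since $x\ge u_*$ holds $\mu$-a.s. on $\{w\le t''\}$, Condition F shows that this bound tends to 0 in probability on $\{K_1\le t''\}$. So $Z_\varepsilon$ $J$-converges.

(ii) Let F fail. Then there are $u>u_*$, $\eta>0$ and a subsequence along which
$$P\{V_\varepsilon>\eta\ \text{ or }\ V'_\varepsilon>u+\eta\}\ge\eta.$$
Choose continuity points $t',t''$ such that the open set $O=\{x<u,\ t'<w<t''-1\}$ has positive $\mu$-measure. Choose $\eta'>0$ with $\limsup P\{\kappa_{\varepsilon,\sigma}\le\eta'\}<\eta/2$. For any $h\in(0,1)$, the following events occur together with lower limiting probability at least $\mu(O)\eta/2$:

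- $B_{\varepsilon,1}\in O$;
- $V_2>\eta$ or $V'_2>u+\eta$;
- $\theta_2<h$, and the last clock step of block 2 exceeds $\eta'$.

On their intersection, $Z_\varepsilon$ takes three values in succession within a subinterval of $[t',t'']$ of length $h$. The first is $B^{(1)}$. The second is at distance more than $\eta$ from the first. The third is $B^{(2)}$, at distance at least $e^{-t''}(1-e^{-\eta'})$ from the second. Since $h$ is arbitrary, the $J$-modulus does not tend to 0 in probability. So $Z_\varepsilon$ does not $J$-converge. $\square$

In the setting of [ST], the criterion becomes explicit. If D holds and $D_1$ fails, then $\kappa_0$ is a compound Poisson process. Let $\sigma_0$ be its first jump time.

CONDITION $D_3$. Condition $D_1$ fails and, almost surely, $\gamma_0(s)=0$ and $\xi_0(s)\le\operatorname{ess\,inf}\xi_0(\sigma_0)$ for all $0<s<\sigma_0$.

THEOREM 3.4. *Let* A–D *hold. Then $Z_\varepsilon$ $J$-converges if and only if at least one of $D_1$, $D_2$, $D_3$ holds.*

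PROOF. By Theorem 2.1(c), we may assume that $D_1$ fails. Put $q=\Pi_3((0,\infty))$. By Theorems 2.1(b) and 3.1, $E_2$ holds, and $\mu$ is the law of $Z_0(0+)=\zeta_0(\sigma_0)$. Thus $u_*=\operatorname{ess\,inf}\xi_0(\sigma_0)\ge u_\pi$.

(i) We first restate $D_3$. Let $u=\infty$, or let $u>u_\pi$ be a continuity point of $\pi_1$. By A, B and (2.4), $n_\varepsilon\Psi_\varepsilon(u,y,z)$ is bounded. By Theorem 2.1(a), it converges to the number $\Psi_0(u,y,z)$ determined by
$$E\chi_{u,y,z}(\zeta_0(s))=e^{-s\Psi_0(u,y,z)},\qquad s>0.$$
Since $\Delta_\varepsilon(\infty,0,0)=p_\varepsilon$, (3.2) gives $n_\varepsilon p_\varepsilon\to q$. It then gives
$$n_\varepsilon\Delta_\varepsilon(u,y,0)\to\Delta_0(u,y):=\lim_{z\to\infty}\Psi_0(u,y,z),$$
where
$$e^{-s\Delta_0(u,y)}=E[\chi_{u,y,0}(\zeta_0(s));s<\sigma_0].$$
As $P\{s<\sigma_0\}=e^{-qs}$, Condition $D_3$ says that $\Delta_0(u,y)=q$ for all $y$ and all such $u>u_*$. By (3.1), $E\chi_{u,y,0}(Y_{\varepsilon,\sigma-1})\to q/\Delta_0(u,y)$. So $D_3$ is equivalent to
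$$S_{\varepsilon,\sigma-1}\to0\text{ in probability},\qquad P\{M_{\varepsilon,\sigma-1}>u\}\to0\quad\text{for all }u>u_*.\tag{3.7}$$
Moreover, $D_3$ follows if (3.7) holds along a subsequence.

(ii) Condition $D_2$ is sufficient by Theorem 2.1(c). Let $D_3$ hold. Since $V'_\varepsilon\le M_{\varepsilon,\sigma-1}$, (3.7) gives the requirement on $V_\varepsilon'$ in F. Next,
$$n_\varepsilon E[1-e^{iy\gamma};\kappa\le\delta_\varepsilon]=n_\varepsilon(\Delta_\varepsilon(\infty,y,0)-p_\varepsilon)\to0.$$
By Ottaviani's inequality, the partial sums of $\gamma_{\varepsilon,k}\mathbf 1(\kappa_{\varepsilon,k}\le\delta_\varepsilon)$ tend to 0 in probability, uniformly over $k\le sn_\varepsilon$, for every $s$. As $\sigma/n_\varepsilon$ is tight, $V_\varepsilon\to0$ in probability. So F holds.

(iii) Suppose that F holds and $D_2$ fails. Along a subsequence, $P\{\kappa\le\delta_\varepsilon\mid\kappa>0\}\ge\eta>0$. Let $M^\circ$ and $S^\circ$ be the maximum and the sum over the initial run of steps with $\kappa_{\varepsilon,k}=0$. This run is independent of the step that ends it. Hence, for $h>0$,
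$$P\{V'_\varepsilon>u\}\ge\eta P\{M^\circ>u\},\qquad P\{V_\varepsilon>h\}\ge\eta P\{|S^\circ+\gamma'|>h\}.$$
Here $\gamma'$ is independent of $S^\circ$ and has the law of $\gamma$ given $0<\kappa\le\delta_\varepsilon$.

By F, $P\{M^\circ>u\}\to0$ for $u>u_*$, and $|Ee^{iyS^\circ}|\to1$. Now $Ee^{iyS^\circ}=1/(1+a_\varepsilon)$, where $a_\varepsilon=E[1-e^{iy\gamma};\kappa=0]/P\{\kappa>0\}$ has nonnegative real part. So $a_\varepsilon\to0$, and $S^\circ\to0$ in probability.

The run of zero clock steps immediately before $\sigma$ has the same law as the initial run. The earlier part of the block is controlled by $V_\varepsilon$ and $V'_\varepsilon$. Thus (3.7) holds along the subsequence, and $D_3$ follows. Theorem 3.3 completes the proof. $\square$

**4. Examples and remarks.** We illustrate the conditions and then treat two variations of the problem.

4.1. *Compound Poisson clocks.* Let $n=n_\varepsilon$. Let a step equal $(1,1,1)$ with probability $1/n$, and $(0,0,n^{-2})$ otherwise. Then A–D and $D_3$ hold, while $D_1$ and $D_2$ fail. So $Z_\varepsilon$ $J$-converges in a case not covered by [ST]. If $(0,0,n^{-2})$ is replaced by $(0,n^{-1},n^{-2})$, all three conditions fail. The processes then converge weakly but do not $J$-converge.

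4.2. *Stopping one step earlier.* The usual continuous time random walk uses the number of renewals $\nu_\varepsilon(t)-1$ in place of $\nu_\varepsilon(t)$. There is a converse for this model too.

THEOREM 4.1. *For almost every $t$, let $(M_{\varepsilon,\nu_\varepsilon(t)-1},S_{\varepsilon,\nu_\varepsilon(t)-1})$ converge in distribution to an $\mathbb R^2$-valued vector $(M^-(t),S^-(t))$ with $P\{S^-(t)=0\}=0$. Suppose that $|S^-(t)|\to\infty$ in probability as $t\to\infty$. Then* A–D *hold with $n_\varepsilon=m_\varepsilon$.*

PROOF. Summing over the values of $\nu_\varepsilon(t)$ gives
$$\int_0^\infty\lambda e^{-\lambda t}E\chi_{u,y,0}(Y_{\varepsilon,\nu_\varepsilon(t)-1})\,dt=\frac{\Phi_\varepsilon(\lambda)}{\Psi_\varepsilon(u,y,\lambda)}\to\varphi_\lambda(u,y)$$
for $u=\infty$ and all but countably many real $u$. Here $\varphi_\lambda$ is the transform of the limit at an independent exponential time of rate $\lambda$. Write $\varphi_\lambda(y)=\varphi_\lambda(\infty,y)$. We also have
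$$|\Psi_\varepsilon(u,y,\lambda)-\Psi_\varepsilon(u,y,\lambda')|\le|\Phi_\varepsilon(\lambda)-\Phi_\varepsilon(\lambda')|,\qquad1\wedge\lambda\le m_\varepsilon\Phi_\varepsilon(\lambda)\le1\vee\lambda.\tag{4.1}$$

For small $y$, $m_\varepsilon\Psi_\varepsilon(\infty,y,1)$ has the finite limit $1/\varphi_1(y)$. By (2.4) and (4.1), $m_\varepsilon\Psi_\varepsilon(\infty,y,\lambda)$ is then bounded for every $y$ and $\lambda$. So $\varphi_\lambda(y)\ne0$.

Since $\operatorname{Re}\Psi_\varepsilon(\infty,y,\lambda)\ge\Phi_\varepsilon(\lambda)$, we have $\operatorname{Re}\varphi_\lambda\ge|\varphi_\lambda|^2$. The mean value of $\varphi_\lambda$ over the line is the mass of its law at 0, which is zero. Therefore $1/\varphi_\lambda$ is unbounded. As $|\Psi_\varepsilon|\le2$, this gives $m_\varepsilon\to\infty$.

By (4.1), any limit point $a$ of $m_\varepsilon\Phi_\varepsilon(\lambda)$ satisfies
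$$|a/\varphi_\lambda(y)-1/\varphi_1(y)|\le1+\lambda\qquad\text{for all }y.$$
Since $1/\varphi_\lambda$ is unbounded, there is only one such $a$. Call it $\Phi(\lambda)$.

Suppose that $\Phi(0+)>0$. The last inequality then bounds $|\varphi_\lambda(y)|$, and hence $\operatorname{Re}\varphi_\lambda(y)$, away from 0 for $|y|\le1$ and $\lambda\le1$. But $|S^-(t)|\to\infty$ implies $\int_{-1}^1\varphi_\lambda(y)\,dy\to0$ as $\lambda\to0$. So $\Phi(0+)=0$.

Now $m_\varepsilon\Psi_\varepsilon(\infty,y,\lambda)\to\Phi(\lambda)/\varphi_\lambda(y)$. By (4.1), convergence extends to $\lambda=0$, with a limit that is continuous at the origin. This gives B, and $\Phi(1)=1$ gives D.

For finite $u$, if $\varphi_1(u,0)=0$, then $m_\varepsilon P\{\xi>u\}\to\infty$. Otherwise $m_\varepsilon\Psi_\varepsilon(u,y,\lambda)$ is bounded by (2.4), and it converges for all $y$ and $\lambda\ge0$ in the same way. Also
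$$1/\varphi_1(u,0)-1\le\lim m_\varepsilon P\{\xi>u\}\le\Phi(\lambda)/\varphi_\lambda(u,0).$$
The left inequality gives $\pi_1(-\infty)=\infty$. The right one, with $u\to\infty$ and then $\lambda\to0$, gives $\pi_1(\infty)=0$. Thus A holds, and C follows as in step (iii) of Lemma 3.2. $\square$

The assumption on the atom at zero cannot be dropped. Let $\xi=0$. In one array, take $\kappa=1/n$ and let $\gamma$ be Bernoulli with parameter $1/n$. In another, let $\gamma=1$ and $\kappa$ be standard exponential with probability $1/n$, and $\gamma=\kappa=0$ otherwise. In both cases $S^-$ is a Poisson process. An array that alternates between the two satisfies B and D for no $n_\varepsilon$.

4.3. *The scale model with a single time.* Let $(\gamma_k,\kappa_k)$ be one fixed i.i.d. sequence, and drop $\varepsilon$ from the notation. We assume only that, for some positive function $b$,
$$S(t)/b(t)\Rightarrow W\quad\text{as }t\to\infty,\qquad P\{W\ne0\}>0.\tag{4.2}$$
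Centering by a function of $t$ is not part of the model of [ST] and is not considered here. We count nonzero constants as strictly stable of index 1.

THEOREM 4.2. *Let* (4.2) *hold, with any dependence between $\gamma_1$ and $\kappa_1$.*

(a) *$S_{[U(t)]}/b(t)\Rightarrow X$, where $X\not\equiv0$ is strictly stable of some index $\beta\in(0,2]$. The function $b$ is regularly varying if and only if $U$ is.*

(b) *If $X$ is Gaussian or constant, or if $\gamma_1$ and $\kappa_1$ are independent, then $b$ is regularly varying.*

(c) *If $b$ is regularly varying with positive index, then the array $(0,\gamma_k/b(1/\varepsilon),\varepsilon\kappa_k)$ satisfies* A–C *and $D_1$.*

For $\gamma_k\equiv1$, part (b) is the converse theorem of Darling and Kac (1957). Its proof below adapts their use of an exponential time.

PROOF. (a) Let $h(y)=1-Ee^{iyW}$. Choose $y_0$ with $0<|h(y)|<\eta_0/2$ for $0<y\le y_0$. Characteristic functions converge locally uniformly, so Lemma 2.1 gives the following. If $y_t\to y\in(0,y_0)$, then every limit point of $U(t)\psi(y_t/b(t))$ has the form
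$$h(y)(1+\vartheta),\qquad|\vartheta|\le3C_0|h(y)|^{1/2}.\tag{4.3}$$

The lemma also bounds $U(t)\psi(y/b(t))$ uniformly in $0\le y\le y_0$ for large $t$. Since $U(t)\to\infty$ and $\gamma_1\not\equiv0$, this forces $b(t)\to\infty$. Next, $|S(t+1)-S(t)|$ is stochastically bounded by $\sum_{k\le\nu(1)}|\gamma_k|$. So $S(t+1)/b(t)\Rightarrow W$, and therefore $b(t+1)/b(t)\to1$. Consequently, for each $y>0$, there are $t(r)\to\infty$ with $rb(t(r))\to y$ as $r\downarrow0$.

Fix $s\in(0,1]$. By (4.3), all limit points of $\psi(sr)/\psi(r)$ as $r\downarrow0$ equal $h(sy)/h(y)$, up to a factor that tends to 1 as $y\to0$. These limit points do not depend on $y$, so they coincide. Their common value is nonzero, and it tends to 0 with $s$, as one sees by keeping $y$ fixed. In the same way, $\psi(r)/|\psi(r)|$ converges to some $\omega$.

Thus $|\psi|$ is regularly varying at $0+$ with an index $\beta>0$ [Bingham, Goldie and Teugels (1987), Theorem 1.4.1]. By (4.3), every limit point $L$ of $U(t)|\psi(1/b(t))|$ satisfies $Ly^\beta\sim|h(y)|$ as $y\downarrow0$. So $L$ is unique, positive and finite, and
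$$U(t)\psi(y/b(t))\to L\omega y^\beta,\qquad y>0.$$
Both assertions of (a) follow.

(b) Put $m(t)=1/E(1-e^{-\kappa_1/t})$, and choose $a(t)\to\infty$ with $m(t)|\psi(1/a(t))|\to L$. The cross term
$$E(1-e^{iy\gamma_1/a(t)})(1-e^{-\kappa_1/t})$$
is $o(1/m(t))$. Under independence, it factorizes. If $X$ has no Lévy measure, bound it by $\eta|y|/m(t)+2P\{|\gamma_1|>\eta a(t)\}$ and use $m(t)P\{|\gamma_1|>\eta a(t)\}\to0$ for every $\eta>0$.

Let $\mathbf e$ be an independent standard exponential variable. By (2.2), the characteristic function of $S(t\mathbf e)/a(t)$ tends to $1/(1+L\omega y^\beta)$ for $y>0$. This is the characteristic function of $\mathbf e^{1/\beta}X$.

By (2.3) and Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $U(st)/m(t)\to U_0(s)\in(0,\infty)$ at the continuity points of a nondecreasing function $U_0$. Along it, $b(st)/a(t)\to U_0(s)^{1/\beta}$. Hence, with independent factors,
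$$U_0(\mathbf e)|W|^\beta\overset d=\mathbf e|X|^\beta.$$
The logarithm of the right side has a finite moment generating function near 0. Its characteristic function is therefore real analytic, and nonzero on a dense set. So the equation determines the law of $U_0(\mathbf e)$, and hence the monotone function $U_0$ at its continuity points.

Thus $U(st)/m(t)$ converges for all but countably many $s$. By the theorem just cited, $U$ is regularly varying, and by (a) so is $b$.

(c) If $b$ has index $H>0$, then $S(s/\varepsilon)/b(1/\varepsilon)\Rightarrow s^HW$ for every $s>0$. Apply Theorem 3.2(b). $\square$

4.4. *A limit law without regular variation.* It is natural to expect Theorem 4.2(b) to hold with no restriction. It fails for every index below 2.

THEOREM 4.3. *For each $\beta\in(0,2)$ there is a law of $(\gamma_1,\kappa_1)$ for which* (4.2) *holds with a nondegenerate $W$ and a symmetric $\beta$-stable $X$, while neither $b$ nor $U$ is regularly varying. In particular, for some $s>0$, $S(st)/b(t)$ has no limit distribution.*

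PROOF. Write $\beta=\alpha r$ with $0<\alpha<1$ and $0<r<2$. For a small $\delta>0$, define the increasing function $H(s)=s(1+\delta\sin\log s)$ and put
$$G(\theta,\lambda)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-\theta s-\lambda H(s)}\,ds.$$
For $\delta=0$, $1/G(|y|^r,\lambda)=(\lambda+|y|^r)^\alpha$ is the exponent of a familiar coupled model [see Becker-Kern, Meerschaert and Scheffler (2004)]. We show that it remains a Lévy exponent for small $\delta$. Constants $C$ below depend only on $\alpha$ and $r$.

(i) *A kernel.* The substitution $s=v/p$, with $p=\theta+\lambda$, gives $1/G(\theta,\lambda)=F(\theta,p)$, where
$$F(\theta,p)=p^\alpha\left[\frac1{\Gamma(\alpha)}\int_0^\infty v^{\alpha-1}e^{-v-\delta(1-\theta/p)v\sin(\log v-\log p)}\,dv\right]^{-1}.$$
For complex $p\notin(-\infty,0]$ and $|\theta|<4|p|$, we have $|(1-\theta/p)\sin(\log v-\log p)|\le5\cosh\pi$. So, for small $\delta$, $F$ is analytic on this domain and $|F(\theta,p)-p^\alpha|\le C\delta|p|^\alpha$.

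For $w>0$, put
$$k(\theta,w)=-\frac{e^{-\theta w}}{2\pi i}\int_{\mathcal C}e^{pw}F(\theta,p)\,dp.$$
The upward oriented contour $\mathcal C$ consists of the rays $\arg p=\pm3\pi/4$, $|p|\ge R$, joined by the arc $|p|=R$ through the positive axis. The integral does not depend on $R>|\theta|/4$. So $k$ is entire in $\theta$, and it is real for real $\theta$. By Hankel's formula, the term $p^\alpha$ contributes $c_\alpha w^{-1-\alpha}e^{-\theta w}$, where $c_\alpha=\alpha/\Gamma(1-\alpha)$.

For $\theta_0\ge0$ and $|\theta-\theta_0|\le1/w$, take $R=\theta_0/2+1/w$. The contribution of $F-p^\alpha$ is then at most
$$C\delta w^{-1-\alpha}(1+\theta_0w)^{1+\alpha}e^{-\theta_0w/2}.$$
By Cauchy's estimates,
$$k(\theta,w)=c_\alpha w^{-1-\alpha}\big(e^{-\theta w}+\delta g_w(\theta w)\big),\qquad|g_w^{(j)}(x)|\le Ce^{-x/3}\quad(x\ge0,\ 0\le j\le3).\tag{4.4}$$

(ii) *Positivity.* We claim that the inverse Fourier transform of $y\mapsto g_w(|y|^r)$ at a point $v$ has modulus at most $C(1\wedge|v|^{-1-r})$. The bound $C$ is clear. For $|v|\ge1$, take a smooth function $\phi$ equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Split $g_w(|y|^r)$ into
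$$(g_w(|y|^r)-g_w(0))\,\phi(vy)$$
and a remainder. By (4.4), the $j$th derivative of $g_w(|y|^r)-g_w(0)$ is at most $C|y|^{r-j}$ in modulus, for $0\le j\le3$. So the first part has $L^1$-norm at most $C|v|^{-1-r}$, and the third derivative of the remainder has $L^1$-norm at most $C|v|^{2-r}$. Three integrations by parts prove the claim.

The symmetric $r$-stable density is bounded below by a positive multiple of $1\wedge|v|^{-1-r}$. We can therefore fix $\delta>0$ so small that, for every $w>0$,
$$k(|y|^r,w)=\int e^{iyv}\varpi(v,w)\,dv\qquad\text{with }\varpi(v,w)>0.$$

(iii) *The exponent.* We show that, for $\theta\ge0$ and $\lambda>0$,
$$1/G(\theta,\lambda)=\int_0^\infty\big(k(0,w)-e^{-\lambda w}k(\theta,w)\big)\,dw.\tag{4.5}$$
Integrate by parts in the definition of $k$, use Fubini's theorem, and close the contour to the right, where $\partial_pF=O(|p|^{\alpha-1})$. For large $\lambda$, this gives
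$$\int_0^\infty we^{-\lambda w}k(\theta,w)\,dw=\frac1{2\pi i}\int_{\mathcal C}\frac{\partial_pF(\theta,p)}{\theta+\lambda-p}\,dp=\partial_pF(\theta,\theta+\lambda).$$
Both sides of (4.5) are real analytic in $\lambda>0$. So their difference is a function $d(\theta)$ that does not depend on $\lambda$. Letting $\lambda\to0$ gives $d(0)=0$.

As $\lambda\to\infty$, $G(\theta,\lambda)$ is of exact order $\lambda^{-\alpha}$, and $G(0,\lambda)-G(\theta,\lambda)=O(\lambda^{-1-\alpha})$. Hence $1/G(\theta,\lambda)-1/G(0,\lambda)\to0$. Also $|k(0,w)-k(\theta,w)|\le C\theta w^{-\alpha}$ by (4.4), so the corresponding difference of right sides tends to 0 too. Thus $d(\theta)=d(0)=0$. By continuity, (4.5) also holds for $\lambda=0$ and $\theta>0$, where $1/G(\theta,0)=\theta^\alpha$.

(iv) *The random walk.* Let $(\gamma_1,\kappa_1)$ have density $c_1^{-1}\varpi(v,w)\mathbf 1(w>1)$, where $c_1=\int_1^\infty k(0,w)\,dw$. By (4.4) and (4.5),
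$$c_1(1-Ee^{iy\gamma_1-\lambda\kappa_1})=1/G(|y|^r,\lambda)+O(|y|^r+\lambda).$$
In particular, $\psi(y)\sim|y|^\beta/c_1$ as $y\to0$.

Let $a=e^{2\pi}$, so that $H(as)=aH(s)$ and $G(\theta/a,\lambda/a)=a^\alpha G(\theta,\lambda)$. For the array $(a^{-j/r}\gamma_k,a^{-j}\kappa_k)$, indexed by $j\to\infty$, we obtain
$$c_1a^{j\alpha}\Psi_j(\infty,y,\lambda)\to1/G(|y|^r,\lambda).$$
Taking $y=0$ and using the continuity theorem for Laplace transforms,
$$U(a^js)/(c_1a^{j\alpha})\to H^{-1}(s)^\alpha/\Gamma(1+\alpha)$$
locally uniformly in $s$. By (2.1), the functions $f_j(s)=E\exp\{iya^{-j/r}S(a^js)\}$ are therefore asymptotically equicontinuous in $s$.

Let $\Gamma_\alpha$ be a gamma variable of shape $\alpha$, and let $\theta=|y|^r>0$. By (2.2),
$$\int_0^\infty\lambda e^{-\lambda s}(1-f_j(s))\,ds\to\theta^\alpha G(\theta,\lambda)=Ee^{-\lambda H(\Gamma_\alpha/\theta)}.$$
Hence $f_j(s)\to P\{\Gamma_\alpha>|y|^rH^{-1}(s)\}$ locally uniformly in $s$.

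Put $b(t)=H^{-1}(t)^{1/r}$, so that $b(a^js)=a^{j/r}b(s)$. Write $t=a^js$ with $s\in[1,a]$, and pass to subsequences along which $s$ converges. This proves (4.2), with
$$Ee^{iyW}=P\{\Gamma_\alpha>|y|^r\}.$$
Finally, $b(t)/t^{1/r}$ is a nonconstant periodic function of $\log t$. So $b$ is not regularly varying, and by Theorem 4.2(a) neither is $U$. For some $s$, the ratio $b(st)/b(t)$ has no limit, and then $S(st)/b(t)$ has no limit distribution. $\square$
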